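\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\conv}{{}^{\smallsmile}}
\newcommand{\id}{\mbox{1'}}
\newcommand{\di}{\mbox{0'}}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\Dd}{\mathfrak D}
\newcommand{\Ff}{\mathfrak F}
\newcommand{\Hh}{\mathfrak H}
\newcommand{\Qq}{\mathfrak Q}
\newcommand{\Uu}{\mathfrak U}
\newcommand{\Rel}{\mathfrak{Re}}
\newcommand{\RA}{{\sf RA}}
\newcommand{\W}{{\sf W}}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prb}{Problem}[section]

\begin{document}
\title{Free pairing algebras and paradoxical\\ relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the free pairing algebras on $m$ and on $n$ generators are
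isomorphic for all positive integers $m,n$, in every variety of pairing
algebras without a two-element member. This solves Problem 1 of
Andr\'eka, J\'onsson and N\'emeti \cite{ajn}, posed in 1991. The solution
comes from a classification theorem. Call a relation algebra paradoxical
if it contains two surjective functions with disjoint domains. We prove
that two paradoxical relation algebras, representable or not, become
isomorphic after adjoining one free generator exactly when each is
finitely presented over the other. As an application, two finitely
axiomatized first-order theories with pairing interpret each other directly
exactly when they become definitionally equivalent after adding a dummy
predicate. Finally, we associate a variety of relation algebras with
constants to each countable group, and we prove that its free algebras
determine their ranks if and only if the group is amenable.
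\end{abstract}

\section{Introduction}

A finitely generated free algebra usually determines the number of its
free generators, its rank. J\'onsson and Tarski \cite{jt} showed that this
is so in every variety with a nontrivial finite member, and they gave a
variety in which it fails. Every nontrivial variety of relation algebras
has a nontrivial finite member. This is no longer true when constants are
added, and the main example is given by pairing algebras. These are
relation algebras with two constants that behave like the projections from
ordered pairs to their coordinates. They are the algebras through which
Tarski and Givant \cite{tg} formalized set theory as a system of equations.
Andr\'eka, J\'onsson and N\'emeti asked whether free pairing algebras of
different finite ranks can be isomorphic \cite[section 11, Problem 1]{ajn}.
In their paper on completions, Andr\'eka and N\'emeti \cite[section 3]{an}
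review the five problems of \cite{ajn} and find that this is the only one
still open.

We show that the answer is affirmative, in the strongest possible form.
In any variety of pairing algebras, either the two-element algebra is a
member and so the rank is an invariant, or all free algebras of positive
finite rank are isomorphic (Theorem \ref{pair-thm}). More generally, we
classify paradoxical relation algebras up to adjoining a free generator
(Theorem \ref{main-thm}). For finitely presented ones, the only invariant
is the existence of homomorphisms in both directions. This yields a
Schr\"oder--Bernstein theorem for first-order theories with pairing
(Theorem \ref{theory-thm}). In the other direction, we show that the
collapse of the ranks is tied to paradoxical decompositions. In varieties
built from groups, it happens precisely for the non-amenable groups
(Theorem \ref{amen-thm}).

It has been known since Tarski's work that pairing allows one to code two
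relations by one, see \cite{tg}. This makes the free algebras of ranks one
and two direct factors of each other. It does not make them isomorphic,
because most relations are not codes, and the usual Schr\"oder--Bernstein
bijection is not given by a term. Indeed, the same coding relations define
a ring over which free modules do determine their ranks \cite{ak}. The new
ingredient is a system of five equations whose set of solutions is in
term-definable bijection with the set of its nonzero solutions
(Lemma \ref{tri-lem}). This gives a Hilbert hotel in which the non-codes
can be lodged.

The absorption argument that we then use is an old one. It appears in
Pe{\l}czy\'nski's decomposition method \cite{pel} and in Cuntz's work on
infinite projections \cite{cuntz}. The closest results in logic are due to
Myers \cite{myers} and to Friedman and Visser \cite{fv}. Myers showed that
the theories of one binary and of one ternary relation are isomorphic via
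interpretations. Friedman and Visser showed that identity-preserving
bi-interpretations between sequential theories can be improved to
definitional equivalences. We assume neither sequentiality nor a
bi-interpretation, and our translations never change the universe of a
model.

Section \ref{discr-sec} contains the part of the argument that works in
any discriminator variety. In section \ref{para-sec} we construct the hotel
and prove the classification theorem. Section \ref{pair-sec} applies it to
pairing algebras and to theories, and section \ref{amen-sec} deals with
amenability.

\section{Universal extensions in discriminator varieties}\label{discr-sec}

In this section $\W$ is a discriminator variety, and all algebras are in
$\W$. A congruence is \emph{compact} if it is finitely generated, and a
\emph{compact quotient} is an algebra isomorphic to a quotient by a compact
congruence. We need only one property of discriminator varieties: compact
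congruences are factor congruences \cite[Theorem 2.2]{werner}. Thus
\[\tag{1}\label{factor}
\mbox{every compact quotient of $\Aa$ is a direct factor of $\Aa$.}\]

The free algebra of rank $n$ is denoted by $\Ff_n(\W)$, or by $\Ff_n$.
By $\Aa[n]$ we denote the extension of $\Aa$ by $n$ free generators
$x_1,\dots,x_n$. Its defining property is that any homomorphism
$\Aa\to\Cc$, together with any choice of values for the $x_i$ in $\Cc$,
extends to a unique homomorphism $\Aa[n]\to\Cc$. A homomorphism between
quotients of such extensions is \emph{over $\Aa$} if it commutes with the
natural maps from $\Aa$.

\begin{Def}\label{univ-def}
We say that $\Bb$ is \emph{finitely presented over $\Aa$} if it is a
compact quotient of some $\Aa[n]$. We say that $\Uu$ is \emph{universal
over $\Aa$} if it is finitely presented over $\Aa$ and every algebra
finitely presented over $\Aa$ is a direct factor of $\Uu$. A \emph{hotel
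for $\Bb$} is an algebra $\Hh$, finitely presented over $\Bb$, such that
$\Hh\cong\Hh\times\Bb$.
\end{Def}

A compact quotient of a compact quotient is a compact quotient. If $\Bb$
is a compact quotient of $\Aa$, then $\Bb[n]$ is a compact quotient of
$\Aa[n]$. Also, $\Aa[m][n]\cong\Aa[m+n]$. Hence the relation ``finitely
presented over'' is transitive. If $j\le k$, then $\Aa[j]$ is a compact
quotient of $\Aa[k]$, obtained by equating the surplus generators with an
element of $\Aa$. In particular, $\Aa$ and $\Aa[k]$ are finitely presented
over each other.

We recall a standard fact.
\[\tag{2}\label{kernel}
\parbox{.82\textwidth}{If $\theta$ is compact and
$h:\Aa[m]\to\Aa[n]/\theta$ is a surjective homomorphism over $\Aa$, then
the kernel of $h$ is compact.}\]
Indeed, let $\bar x$ and $\bar y$ be the two tuples of generators. Choose
tuples $\bar k,\bar u$ of terms with parameters from $\Aa$ such that
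$h(\bar x)=\bar k(\bar y)$ and $\bar y=\bar u(h(\bar x))$ modulo $\theta$.
Consider the equations $\bar x=\bar k(\bar u(\bar x))$, together with the
finitely many equations generating $\theta$ in which $\bar y$ is replaced
by $\bar u(\bar x)$. They all lie in the kernel of $h$. Modulo these
equations, $\bar y\mapsto\bar u(\bar x)$ defines an inverse of $h$, so they
generate the kernel. The same argument shows that a homomorphism from a
finitely generated algebra onto a finitely presented one has a compact
kernel.

\begin{lem}\label{univ-lem}
Assume that there is a surjective homomorphism $\Aa[m]\to\Aa[m+1]$ over
$\Aa$. Then $\Aa[k]$ is universal over $\Aa$, for all $k\ge m$.
\end{lem}

\noindent{\bf Proof.} By \eqref{kernel}, $\Aa[m+1]$ is a compact quotient
of $\Aa[m]$. Adjoining further generators, we get that $\Aa[j+1]$ is a
compact quotient of $\Aa[j]$ for all $j\ge m$. Therefore every $\Aa[j]$ is
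a compact quotient of $\Aa[k]$, whether $j\le k$ or $j>k$. Then so is every
algebra finitely presented over $\Aa$, and \eqref{factor} applies. \qed

The next theorem says that, in the presence of hotels, universal algebras
are unique.

\begin{thm}\label{discr-thm}
Assume that $\Aa$ and $\Bb$ are finitely presented over each other. Let
$\Uu$ be universal over $\Aa$ and $\Uu'$ universal over $\Bb$. If both
$\Uu$ and $\Uu'$ have hotels, then $\Uu\cong\Uu'$.
\end{thm}

\noindent{\bf Proof.} Let $\Hh$ be a hotel for $\Uu'$. By transitivity,
$\Hh$ is finitely presented over $\Aa$, so $\Uu\cong\Dd\times\Hh$ for some
$\Dd$. Then
\[ \Uu\cong\Dd\times\Hh\cong\Dd\times\Hh\times\Uu'\cong\Uu\times\Uu'.\]
By symmetry, $\Uu'\cong\Uu'\times\Uu$. \qed

\section{Paradoxical relation algebras}\label{para-sec}

We write relation algebras as $\langle A,+,-,;,\conv,\id\rangle$, we use
$\le,0,1,\cdot$ in their Boolean sense, and $\di=-\id$. The variety of all
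relation algebras is $\RA$, and $\Rel(U)$ is the algebra of all binary
relations on $U$. For the elementary laws of relation algebras see
\cite{givant}.

From now on, $\W$ is a \emph{variety of relation algebras with constants}.
This means that its language is that of $\RA$ with an arbitrary, possibly
empty, set of extra constants, and that its members are expansions of
relation algebras. Free extensions and presentations are taken in $\W$.
Such a $\W$ is a discriminator variety \cite[Corollary 5.7]{ajn}. In
particular, for every element $a$ of a member $\Aa$,
\[\tag{3}\label{split}
\Aa\ \cong\ \Aa/(a=0)\ \times\ \Aa/(1;a;1=1).\]

\begin{Def}\label{para-def}
A relation algebra is \emph{Dedekind infinite} if it has an element $f$
with
\[ f\conv;f=\id,\qquad 1;-(f;1)=1.\]
It is \emph{paradoxical} if it has elements $f,g$ with
\[ f\conv;f=g\conv;g=\id,\qquad f\conv;g=0.\]
\end{Def}

In $\Rel(U)$, the first condition says that $f$ is a function from a proper
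subset of $U$ onto $U$. The second says that $f$ and $g$ are functions from
disjoint subsets of $U$ onto $U$. Both properties pass from $\Aa$ to any
algebra into which $\Aa$ has a homomorphism.

A paradoxical algebra is Dedekind infinite. Indeed, $f\conv;g=0$ gives
$g\le-(f;1)$, so $1;-(f;1)\ge 1;g\ge 1;g\conv;g=1$. Paradoxical algebras
need not be representable. For example, the $\omega\times\omega$ matrices
over any finite relation algebra form a paradoxical relation algebra, of
which the finite one is a relativization.

We turn to constructing hotels. Let $f$ witness that a relation algebra is
Dedekind infinite, and put $l=\id\cdot-(f;1)$. We have $l\conv=l$,
$l;1=-(f;1)$ and $\id\cdot(f;1)\le f;f\conv$. Consequently,
\[\tag{4}\label{fl}
f\conv;f=\id,\qquad l;f=f\conv;l=0,\qquad l\le\id\le l+f;f\conv,
\qquad 1;l;1=1.\]
Call an element $r$ a \emph{triangle} if
\begin{align*}
& f\conv;r=r;f, \tag{T1}\\
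& f;f\conv;r\le r\quad\mbox{and}\quad r;f;f\conv\le r, \tag{T2}\\
& r;1;l\le r\quad\mbox{and}\quad l;1;r\le r. \tag{T3}
\end{align*}
Let $c=l;1;l$, and define
\[ S(r)=f;r+r;f\conv+c,\qquad P(r)=f\conv;r.\]

The example to keep in mind is $\Rel(\omega)$ with $f$ the predecessor
function. There $r_n=\{\langle i,j\rangle: i+j<n\}$ is a triangle, and
$S(r_n)=r_{n+1}$. Of course, no finite set of equations can single out the
sequence $0,S(0),S(S(0)),\dots$ in all algebras. We do not need that. We
only need $0$ to be the sole triangle that is not a successor.

\begin{lem}\label{tri-lem}
The element $0$ is a triangle. If $r$ is a triangle, then {\rm (i)--(iii)}
below hold.
\begin{description}
\item[(i)] $P(r)$ is a triangle.
\item[(ii)] $S(r)$ is a triangle, $P(S(r))=r$ and $1;S(r);1=1$.
\item[(iii)] If $1;r;1=1$, then $S(P(r))=r$.
\end{description}
\end{lem}

\noindent{\bf Proof.} The first statement is clear. Note that $r\conv$ is a
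triangle whenever $r$ is, and that $S(r\conv)=S(r)\conv$.

To prove (i), let $t=P(r)=f\conv;r=r;f$. Then
$f\conv;t=f\conv;r;f=t;f$, which is (T1) for $t$. The four inequalities
follow from those for $r$:
\begin{align*}
f;f\conv;t&=f;f\conv;r;f\le r;f=t, &
t;f;f\conv&=f\conv;r;f;f\conv\le f\conv;r=t,\\
t;1;l&=f\conv;r;1;l\le f\conv;r=t, &
l;1;t&=l;1;r;f\le r;f=t.
\end{align*}

To prove (ii), let $s=S(r)$. By (T1) and (T2), we have
$f\conv;r;f\conv=r;f;f\conv\le r$ and $f;r;f=f;f\conv;r\le r$. So
\eqref{fl} gives
\[ f\conv;s=r+f\conv;r;f\conv=r,\qquad s;f=f;r;f+r=r.\]
This proves $P(s)=r$ and (T1) for $s$. It also proves (T2) for $s$, since
$f;f\conv;s=f;r\le s$ and $s;f;f\conv=r;f\conv\le s$.

For (T3), we first use \eqref{fl}, (T1) and (T3) for $r$ to get
\[ r;1;l\ \le\ l;r;1;l+f;f\conv;r;1;l\ \le\ c+f;r;f;1;l\ \le\
c+f;r;1;l\ \le\ c+f;r\ \le\ s.\]
Therefore
\[ s;1;l\ =\ f;r;1;l+r;f\conv;1;l+c;1;l\ \le\ f;r+r;1;l+c\ \le\ s.\]
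Applying this to $r\conv$ and taking converses, we get $l;1;s\le s$.
Finally, $1;s;1\ge 1;l;1;l;1=1$.

To prove (iii), note that $S(P(r))=f;f\conv;r+r;f;f\conv+c$ by (T1). The
first two summands are below $r$ by (T2). So is the third, because
$1;r;1=1$ and (T3) give
\[ c=l;1;r;1;l\le r;1;l\le r.\]
Thus $S(P(r))\le r$. Conversely, \eqref{fl} gives
\[ r\ \le\ f;f\conv;r+l;r\ \le\ f;f\conv;r+l;r;f;f\conv+l;r;l\ \le\
S(P(r)).\]
This completes the proof. \qed

\begin{lem}\label{hotel-lem}
Every Dedekind infinite member of $\W$ has a hotel.
\end{lem}

\noindent{\bf Proof.} Let $f$ witness that $\Bb$ is Dedekind infinite. Let
$\Hh$ be the quotient of $\Bb[1]$ by the five equations saying that the
new generator is a triangle, and let $r$ be the image of this generator. By
\eqref{split}, $\Hh\cong\Hh_0\times\Hh_1$, where $\Hh_0=\Hh/(r=0)$ and
$\Hh_1=\Hh/(1;r;1=1)$. Since $0$ is a triangle, $\Hh_0\cong\Bb$.

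Let $r_1$ be the image of $r$ in $\Hh_1$. By Lemma \ref{tri-lem}(i), there
is a homomorphism $\Hh\to\Hh_1$ over $\Bb$ taking $r$ to $P(r_1)$. By (ii),
there is a homomorphism $\Hh_1\to\Hh$ over $\Bb$ taking $r_1$ to $S(r)$.
Their two composites take $r$ to $P(S(r))=r$ and $r_1$ to $S(P(r_1))=r_1$,
by (ii) and (iii). So they are inverse to each other, and
$\Hh\cong\Hh\times\Bb$. \qed

We can now state the classification theorem.

\begin{thm}\label{main-thm}
Let $\W$ be a variety of relation algebras with constants, let
$\Aa,\Bb\in\W$, and assume that $\Aa$ is paradoxical.
\begin{description}
\item[(i)] $\Aa[m]\cong\Aa[n]$ for all $m,n\ge1$, and this is the only
universal algebra over $\Aa$, up to isomorphism.
\item[(ii)] $\Aa[1]\cong\Bb[1]$ if and only if $\Aa$ and $\Bb$ are finitely
presented over each other.
\item[(iii)] If $\Aa$ and $\Bb$ are finitely presented, then
$\Aa[1]\cong\Bb[1]$ if and only if there are homomorphisms $\Aa\to\Bb$ and
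$\Bb\to\Aa$.
\end{description}
\end{thm}

\noindent{\bf Proof.} Let $f,g$ witness that $\Aa$ is paradoxical, and put
$k(x,y)=f;x+g;y$. Since $f\conv;g=0$ and hence $g\conv;f=0$, we have
\[\tag{5}\label{code} f\conv;k(x,y)=x,\qquad g\conv;k(x,y)=y.\]
So the homomorphism $\Aa[1]\to\Aa[2]$ over $\Aa$ that takes $x_1$ to
$k(x_1,x_2)$ is surjective. By Lemma \ref{univ-lem}, $\Aa[n]$ is universal
over $\Aa$ for all $n\ge1$. Every algebra finitely presented over $\Aa$ is
paradoxical, so it has a hotel by Lemma \ref{hotel-lem}. Now (i) follows
from Theorem \ref{discr-thm}.

Assume that $\Aa$ and $\Bb$ are finitely presented over each other. Then
$\Bb$ is paradoxical, too, so $\Bb[1]$ is universal over $\Bb$, and Theorem
\ref{discr-thm} gives $\Aa[1]\cong\Bb[1]$. The converse holds by
transitivity, because $\Cc$ and $\Cc[1]$ are always finitely presented over
each other. This proves (ii).

For (iii), it is enough to see that a finitely presented $\Bb$ is finitely
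presented over a finitely generated $\Aa$ exactly when there is a
homomorphism $h:\Aa\to\Bb$. One direction is clear. For the other, adjoin
to $\Aa$ the generators and relations of $\Bb$, and equate each generator
$a$ of $\Aa$ with a term that expresses $h(a)$. The result is isomorphic to
$\Bb$. \qed

The free generator cannot be omitted from (ii) and (iii), as $\Bb=\Aa[1]$
shows. For instance, in (ii) the algebra $\Aa$ may be simple, while
$\Aa[1]$ is not.

The same lemmas give a Schr\"oder--Bernstein theorem for free algebras
under a weaker hypothesis. They also give information about free relation
algebras without extra constants.

\begin{cor}\label{free-cor}
Let $\W$ be a variety of relation algebras with constants.
\begin{description}
\item[(i)] Assume that $\Ff_0$ is Dedekind infinite. If $\Ff_n$ is a
homomorphic image of $\Ff_m$ for some $n>m$, then $\Ff_k\cong\Ff_m$ for all
$k\ge m$.
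\item[(ii)] If $n\ge3$, then $\Ff_n\cong\Ff_n\times\Aa$ for every finitely
presented paradoxical $\Aa\in\W$. In particular, this holds for $\W=\RA$.
\end{description}
\end{cor}

\noindent{\bf Proof.} In (i), $\Ff_{m+1}$ is also an image of $\Ff_m$.
Apply Lemmas \ref{univ-lem} and \ref{hotel-lem} and Theorem
\ref{discr-thm} to $\Ff_0$, noting that $\Ff_k=\Ff_0[k]$.

In (ii), repeated use of \eqref{code} shows that $\Aa[1]$ is generated by
$f$, $g$ and one more element. So it is a compact quotient of $\Ff_n$, and
hence a direct factor. A hotel $\Hh$ for $\Aa$ is in turn a direct factor
of $\Aa[1]$. Thus
$\Ff_n\cong\Dd\times\Hh\cong\Dd\times\Hh\times\Aa\cong\Ff_n\times\Aa$ for
some $\Dd$. \qed

\section{Pairing algebras and theories with pairing}\label{pair-sec}

Elements $p,q$ of a relation algebra are \emph{conjugated quasi-projections}
if
\[\tag{6}\label{quasi}
p\conv;p\le\id,\qquad q\conv;q\le\id,\qquad p\conv;q=1.\]
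In $\Rel(U)$ this says that $p$ and $q$ are partial functions, and that
every pair $\langle u,v\rangle$ has a \emph{code}, that is, a $w$ with
$p(w)=u$ and $q(w)=v$. By a \emph{pairing algebra} we mean a relation
algebra with two constants satisfying \eqref{quasi}. Further axioms are
often imposed, for example that codes are unique, or that every point is a
code. We treat all varieties of pairing algebras at once, so these
differences will not matter.

The element $1;\di=\di+\di;\di$ is its own converse, and so
$1;\di=1;\di;1$. Thus in a simple relation algebra $1;\di=1$ unless
$\di=0$, and in the latter case the algebra has two elements. We say that
$p,q$ form a \emph{proper pairing} if \eqref{quasi} holds and $1;\di=1$.

\begin{thm}\label{pair-thm}
Let $\W$ be a variety of pairing algebras. If $\W$ has no two-element
member, then $\Ff_m(\W)\cong\Ff_n(\W)$ for all positive integers $m,n$. If
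$\W$ has a two-element member, then the algebras $\Ff_n(\W)$ are pairwise
non-isomorphic.
\end{thm}

\noindent{\bf Proof.} There are exactly $2^n$ homomorphisms from $\Ff_n$ to
a two-element member of $\W$. This proves the second statement.

Assume that there is no such member. Then $1;\di=1$ holds in the simple
members of $\W$, and hence throughout $\W$. Put
\[\tag{7}\label{fg} f=p\cdot q,\qquad g=p\cdot(q;\di).\]
Both elements are below $p$, so $f\conv;f$, $g\conv;g$ and $f\conv;g$ are
below $\id$. Also $f\conv;g\le q\conv;q;\di\le\di$, and therefore
$f\conv;g=0$. The modular law of relation algebras gives
\[ \id\cdot(a\conv;b)\le(a\cdot b)\conv;(a\cdot b).\]
Taking $a=p$ and $b=q$, we get $\id\le f\conv;f$. Taking $a=p$ and
$b=q;\di$, and using $p\conv;q;\di=1;\di=1$, we get $\id\le g\conv;g$.

Thus $\Ff_0$ is paradoxical. Since $\Ff_n=\Ff_0[n]$, Theorem
\ref{main-thm}(i) completes the proof. \qed

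Theorem \ref{pair-thm} solves \cite[Problem 1]{ajn}. We note that the
isomorphism $\Ff_1\cong\Ff_2$ can be written down. In a simple member of
$\W$, call $y$ \emph{idle} if $y\ne k(f\conv;y,g\conv;y)$, that is, if $y$
is not a value of $k$. Define
\[ \Phi(x,y)=\begin{cases}
y & \mbox{if $y$ is idle and $x=0$,}\\
k(P(x),y) & \mbox{if $y$ is idle and $x$ is a nonzero triangle,}\\
k(x,y) & \mbox{otherwise.}
\end{cases}\]
By \eqref{code} and Lemma \ref{tri-lem}, $\Phi$ is a bijection from
$A\times A$ onto $A$. The discriminator expresses $\Phi$ and its inverse by
terms, the same ones in all simple members. Hence $\Phi(x_1,x_2)$ freely
generates $\Ff_2$.

For the rest of this section we work in $\RA$, without extra constants. We
use two theorems of Tarski, see \cite[sections 4.4 and 8.4]{tg}.
\begin{description}
\item[(R)] Every relation algebra containing conjugated quasi-projections
is representable.
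\item[(E)] Let $\varphi$ be a first-order formula in binary predicates
$p,q,R_1,\dots,R_k$ with at most two free variables. There is a relation
algebra term in these predicates that defines the same binary relation as
$\varphi$ in every structure where $p,q$ are conjugated quasi-projections.
\end{description}

When $p,q$ are not constants of the language, even rank zero is lost. Let
$\Qq$ be the relation algebra presented by two generators and the equations
saying that they form a proper pairing. Thus $\Qq[n]$ is the relation
algebra reduct of the free pairing algebra of rank $n$ subject to
$1;\di=1$.

\begin{thm}\label{q-thm}
$\Qq\cong\Qq[n]$ for all $n$. Up to isomorphism, $\Qq$ is the only finitely
presented relation algebra with a proper pairing of which every finitely
presented relation algebra with a proper pairing is a direct factor.
\end{thm}

\noindent{\bf Proof.} We first show that a finitely generated $\Aa$ with a
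proper pairing $p,q$ is generated by a proper pairing. By (R), we may argue
with concrete relations. Replacing $p$ by $p\cdot(q;1)$, we may assume that
the domain of $p$ is contained in that of $q$.

Let $f,g$ be as in \eqref{fg}. Then $p_0=f;p$ and $q_0=f;q$ form a proper
pairing, so they generate a paradoxical subalgebra. Applying \eqref{code}
repeatedly with the witnesses from this subalgebra, we find $z\in A$ such
that $p_0,q_0,z$ generate $\Aa$. Put
\[ e=\id\cdot(p_0;z;q_0\conv),\qquad p_1=p_0+g;e.\]
The domains of $f$ and $g$ are disjoint, so $p_1$ is a function, and
$p_1,q_0$ form a proper pairing. They generate $\Aa$, because
\[ p_0=p_1\cdot(q_0;1),\quad g;e=p_1\cdot-(q_0;1),\quad
e=(g;e)\conv;(g;e),\quad z=p_0\conv;e;q_0.\]

It follows that $\Qq[1]$ is a homomorphic image of $\Qq$. So it is a
compact quotient, and hence a direct factor, of $\Qq$. Since $\Qq[1]$ is
universal over $\Qq$, so is $\Qq$ itself. As in the proof of Theorem
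\ref{main-thm}(iii), the algebras finitely presented over $\Qq$ are exactly
the finitely presented relation algebras with a proper pairing. Both
statements now follow from Theorem \ref{main-thm}(i). \qed

We turn to first-order theories, in relational languages with equality. A
theory \emph{has pairing} if two formulas define a proper pairing in each
of its models. Set theories with the pairing axiom and at least two sets
are examples, and so is Peano arithmetic. A \emph{finite extension} of a
theory is obtained by adding finitely many predicates and finitely many
axioms. A \emph{direct interpretation} is a parameter-free interpretation
that keeps the universe and equality unchanged. Two theories are
\emph{definitionally equivalent}, written $S\equiv T$, if there are
mutually inverse direct interpretations between them. We write $T^+$ for
$T$ with one new binary predicate and no new axioms.

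In general, direct interpretations in both directions do not imply
definitional equivalence \cite{amn}. The next theorem says that for
finitely axiomatized theories with pairing, one dummy predicate removes the
whole difference between the two notions.

\begin{thm}\label{theory-thm}
Let $S$ and $T$ be theories with pairing. Then $S^+\equiv T^+$ if and only
if each of $S,T$ is definitionally equivalent to a finite extension of the
other. If $S$ and $T$ have finite languages and finitely many axioms, then
$S^+\equiv T^+$ if and only if each is directly interpretable in the other.
\end{thm}

\noindent{\bf Proof.} For $\Aa\in\RA$, let $T(\Aa)$ be the theory, with one
binary predicate for each element of $\Aa$, whose models are the
homomorphisms from $\Aa$ to the algebras $\Rel(U)$, $U\ne\emptyset$. If
$\Aa$ is given by a presentation, then $T(\Aa)$ is definitionally
equivalent to the theory with the generators as predicates and the defining
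equations as axioms. In particular, $T(\Aa[1])\equiv T(\Aa)^+$.

In a theory with pairing, we can add $p,q$ as defined predicates. We can
replace each other predicate by the identity relation on the set of codes
of its tuples, and by (E) we can replace each axiom by an equation. Hence
$T\equiv T(\Aa)$ for some $\Aa$ with a proper pairing. In the same way,
every finite extension of $T(\Aa)$ is definitionally equivalent to $T(\Bb)$
for some $\Bb$ finitely presented over $\Aa$.

Next we show that, for $\Aa,\Cc$ with proper pairings,
\[\tag{8}\label{reflect}
T(\Aa)\equiv T(\Cc)\quad\mbox{implies}\quad\Aa\cong\Cc.\]
By (E), the two interpretations translate elements of $\Aa$ to elements of
$\Cc$ and conversely. By (R), an equation between elements of either
algebra is true as soon as it holds in all models of the corresponding
theory. So the two translations are mutually inverse homomorphisms, and
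\eqref{reflect} is proved.

Assume now that each of $S,T$ is equivalent to a finite extension of the
other, and let $T\equiv T(\Aa)$ as above. Then $S\equiv T(\Bb)$ with $\Bb$
finitely presented over $\Aa$, and $T\equiv T(\Cc)$ with $\Cc$ finitely
presented over $\Bb$. By \eqref{reflect}, $\Cc\cong\Aa$. Theorem
\ref{main-thm}(ii) gives $\Aa[1]\cong\Bb[1]$, so $T^+\equiv S^+$.

Conversely, assume $S^+\equiv T^+$. Then $S$ is equivalent to $S^+$ with
the axiom that the new predicate is empty, and thus to a finite extension
of $T$. The same holds with $S$ and $T$ interchanged.

For the last statement, assume that $T$ is directly interpretable in $S$.
Add to $T$ a disjoint copy of the language and axioms of $S$, together with
the definitions of the predicates of $T$ given by the interpretation. This
finite extension of $T$ is equivalent to $S$. Conversely, $T$ is directly
interpretable in any theory equivalent to one of its extensions. \qed

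\section{Rank and amenability}\label{amen-sec}

In this section we show that, for a natural family of varieties, a
paradoxical decomposition is the only possible cause of an isomorphism
between free algebras of different ranks.

Let $G$ be a group. Expand $\Rel(G)$ with a constant for each translation
$\{\langle u,au\rangle:u\in G\}$, $a\in G$, and with a constant for the
identity relation on each subset of $G$. Let $\W_G$ be the variety
generated by this algebra.

We use two classical characterizations of amenability, see \cite{tw}. By
Tarski's theorem, $G$ is non-amenable if and only if there are finitely
many pairwise disjoint sets $X_i,Y_j\subseteq G$ and elements $a_i,b_j$
with $G=\bigcup_i a_iX_i=\bigcup_j b_jY_j$. By F{\o}lner's theorem, an
infinite amenable group has, for every finite $E\subseteq G$ and every
$\varepsilon>0$, arbitrarily large finite subsets $F$ with
$|EF|\le(1+\varepsilon)|F|$.

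\begin{thm}\label{amen-thm}
Let $G$ be a countable group.
\begin{description}
\item[(i)] If $G$ is not amenable, then $\Ff_m(\W_G)\cong\Ff_n(\W_G)$ for
all positive integers $m,n$.
\item[(ii)] If $G$ is amenable and $m<n$, then $\Ff_n(\W_G)$ is not even a
homomorphic image of $\Ff_m(\W_G)$.
\end{description}
\end{thm}

The proof of (ii) is an entropy count, as for Bernoulli shifts over
amenable groups \cite{ow}. The difficulty is that relational composition
quantifies over all of $G$, so terms are not local. We make them local by
evaluating them at random relations, in the manner of quantifier
elimination for generic predicates \cite{cp}.

\bigskip
\noindent{\bf Proof.} To prove (i), let $f$ take $u\in X_i$ to $a_iu$, and
let $g$ take $u\in Y_j$ to $b_ju$. These are surjective functions with
disjoint domains, and they are given by constant terms. So $\Ff_0(\W_G)$ is
paradoxical, and Theorem \ref{main-thm}(i) applies.

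To prove (ii), assume that $\Ff_n$ is a homomorphic image of $\Ff_m$. We
show that $n\le m$. There are terms $\kappa_1,\dots,\kappa_m$ and
$\lambda_1,\dots,\lambda_n$ such that, for all relations $R_1,\dots,R_n$ on
$G$,
\[\tag{9}\label{decode}
R_i=\lambda_i(R'_1,\dots,R'_m),\qquad\mbox{where}\quad
R'_j=\kappa_j(R_1,\dots,R_n).\]
If $G$ is finite, counting tuples of relations gives $n\le m$. So assume
that $G$ is infinite. Choose $R_1,\dots,R_n$ at random, putting each pair
into each $R_i$ independently with probability $1/2$.

A \emph{place} is an element of $G$, or an expression $av$ with $a\in G$
and $v$ a variable. By a \emph{formula} we mean a Boolean combination of
atomic formulas
\[ s=t,\qquad s\in X,\qquad R_i(s,t),\qquad R'_j(s,t),\]
where $s,t$ are places and $X\subseteq G$. Those of the third kind are
called \emph{$R$-atoms}. A formula is \emph{plain} if no $R'_j$ occurs in
it. It is \emph{split} if each of its $R$-atoms contains at most one
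variable. Two conditions are \emph{equivalent} if, with probability one,
they agree for all values of the variables. The main step is the following
statement.

\begin{description}
\item{(10)} Let $\varphi(x,z)$ and $\psi(z,y)$ be plain. There are a finite
set $N$ of places not containing $z$, and a plain split formula
$\chi(x,y)$, such that
$\exists z\,(z\notin N\land\varphi(x,z)\land\psi(z,y))$ is equivalent to
$\chi(x,y)$.
\end{description}

Let $E$ be the set of those $a$ for which $az$ occurs in
$\varphi\land\psi$, and let $M$ be the set of the other places occurring in
it. Call two elements of $G$ \emph{alike} if, as values of $z$, they
satisfy the same subformulas of the form $az\in X$. There are finitely many
classes of alike elements. Let $N$ consist of the members of the finite
classes and of the places $a^{-1}s$ with $a\in E$, $s\in M$.

Fix values of $x,y$, and let $z\notin N$. Then $az=s$ is false for all
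$a\in E$ and $s\in M$, and $az=bz$ is true only for $a=b$. So the equalities
among the places in $M$ determine which $R$-atoms containing $z$ concern
the same relation and the same pair. Call an assignment of truth values to
these $R$-atoms \emph{consistent} if it respects these coincidences.

Let $\chi$ say that $\varphi\land\psi$ becomes true for some infinite class
of alike elements and some consistent assignment. This is a Boolean
combination of equalities among places in $M$ and of atomic subformulas of
$\varphi$ or $\psi$ not containing $z$. So $\chi$ is plain. It is split,
because $y$ does not occur in $\varphi$ and $x$ does not occur in $\psi$.

The existential statement in (10) clearly implies $\chi$. For the converse,
fix $x,y$ and an infinite class. The class contains infinitely many
$z\notin N$ for which the sets $Ez$ are pairwise disjoint. For distinct
such $z$, the $R$-atoms containing $z$ concern disjoint sets of pairs, so
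their truth values are independent. Hence, with probability one, every
consistent assignment is realized by one of these $z$. There are only
countably many choices of $x,y$, so (10) is proved.

Next we show the following.

\begin{description}
\item{(11)} For every term $\tau$, the relation $\tau(R_1,\dots,R_n)$ is
equivalent to a plain formula.
\item{(12)} For every term $\tau$, the relation $\tau(R'_1,\dots,R'_m)$ is
equivalent to a split formula.
\end{description}

Both are proved by induction on $\tau$. Variables, constants, Boolean
operations and converse are immediate. For composition, let $\varphi(x,z)$
and $\psi(z,y)$ be the formulas for the two factors. In (11) they are plain,
and by (10) the composition is equivalent to
\[\tag{13}\label{comp}
\chi(x,y)\ \lor\ \bigvee_{s\in N}\bigl(\varphi(x,s)\land\psi(s,y)\bigr),\]
which is plain.

In (12), $\varphi$ and $\psi$ are split. By (11), applied to the terms
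$\kappa_j$, they are equivalent to plain formulas in the same variables.
Take $N$ and $\chi$ from (10) for these plain formulas. The composition is
again equivalent to \eqref{comp}, written with the original split $\varphi$
and $\psi$. This formula is split, because $\chi$ is split and substituting
a place for $z$ keeps a formula split. Thus (11) and (12) hold.

By \eqref{decode} and (12), each $R_i(x,y)$ is equivalent to a split
formula $\rho_i(x,y)$. Choose finite sets $E,K\subseteq G$ such that every
place in the $\rho_i$ belongs to $K$ or has the form $ax$ or $ay$ with
$a\in E$. Let $d$ be the total number of $R$-atoms in the $\rho_i$, and let
$F\subseteq G$ be finite and nonempty.

With probability one, the restrictions of $R_1,\dots,R_n$ to $F\times F$
are given by a fixed function of two pieces of data. One is the
restrictions of $R'_1,\dots,R'_m$ to the square of $EF\cup K$. The other is
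the truth values of the $R$-atoms of the $\rho_i$ as $x,y$ range over $F$.
Since the $\rho_i$ are split, there are at most $d|F|$ of these truth
values. Each of the $2^{n|F|^2}$ possible restrictions of $R_1,\dots,R_n$
has positive probability. Therefore
\[ n|F|^2\ \le\ m\,(|EF|+|K|)^2+d\,|F|.\]
Divide by $|F|^2$ and let $F$ run through larger and larger sets with
$|EF|/|F|$ tending to $1$. We obtain $n\le m$, and the proof is complete.
\qed

For the group of integers, $\Ff_0(\W_G)$ is Dedekind infinite: take for $f$
the function that moves the positive integers down by one and fixes the
negative ones. So Theorem \ref{amen-thm}(ii) shows that hotels alone do not
make the ranks collapse, and that ``paradoxical'' cannot be weakened to
``Dedekind infinite'' in Theorem \ref{main-thm}. We do not know whether the
hypothesis on $\Ff_0$ is needed in Corollary \ref{free-cor}(i).

\begin{prb}
Is there a variety of relation algebras with constants in which $\Ff_2$ is
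a homomorphic image of $\Ff_1$ but is not isomorphic to it?
\end{prb}

\end{document}
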